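\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\car}{\curvearrowright}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\var}{\operatorname{var}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[ME rigidity for wreath product groups]{A short proof of measure equivalence rigidity for wreath product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the measure equivalence rigidity theorem of Chifan, Popa and Sizemore. For each of their three classes of groups, a measure equivalence between $H\wr_I\G$ and $K\wr_J\La$ yields one between $\G$ and $\La$. For the class in which all four groups have property (T), it also yields one between $H^{(I)}$ and $K^{(J)}$. The proof takes place on the coupling itself and rests on one positive definite kernel on the set of lamp configurations. It uses no operator algebras and no icc assumption.
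\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Notations}

Our aim is to derive the measure equivalence rigidity of wreath products from the definition of a coupling and a few textbook facts about property (T) and amenability.

Two countable groups are \emph{measure equivalent} (ME), written $\G\cong_{ME}\La$, if they have stably orbit equivalent free ergodic probability measure preserving actions. This relation can erase a great deal of algebraic structure: by \cite{OW80}, all infinite amenable groups are ME. A rigidity theorem identifies a piece of structure that survives.

For a wreath product, a natural candidate is the acting group. Popa \cite{Po06,Po08} and Ioana \cite{Io07} showed how to locate it inside the group von Neumann algebra, under various hypotheses, by deformation/rigidity theory. The corresponding ME statement was proved by Sako \cite{Sa09}, with $C^*$-algebraic methods, when the lamp groups are amenable and the acting groups are non-amenable products of infinite exact groups. Chifan, Popa and Sizemore \cite{CPS12} removed exactness and treated property (T) groups as well. For later work on both rigidity and flexibility of wreath products, see \cite{Dr23,TW24}.

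Following \cite{CPS12}, for $k=1,2,3$ let ${\bf WR}(k)$ consist of the groups $H\wr_I\G=H^{(I)}\rtimes\G$ such that $\G$ is icc, $\G$ acts on $I$ with finite stabilizers, and the $k$-th of these conditions holds:
\begin{enumerate}
\item $H$ has the Haagerup property and $\G$ has property (T);
\item $H$ is icc, and both $H$ and $\G$ have property (T);
\item $H$ is amenable and $\G$ is a non-amenable direct product of (at least two) infinite groups.
\end{enumerate}
The main theorem of \cite{CPS12} reads as follows.

\begin{thm}\label{main}
Let $k\in\{1,2,3\}$, and let $H\wr_I\G$ and $K\wr_J\La$ be measure equivalent groups in ${\bf WR}(k)$. Then $\G\cong_{ME}\La$. When $k=2$, one also has $H^{(I)}\cong_{ME}K^{(J)}$.
\end{thm}

We prove it in full, with ``icc'' weakened to ``infinite'' everywhere. The W$^*$-rigidity theorem in the last section of \cite{CPS12} is a separate result, which we do not discuss.

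Here is the idea. The group $L=K\wr_J\La$ acts on the set $V=K^{(J)}$ of lamp configurations. Given a coupling $\Sigma$ of $H\wr_I\G$ with $L$, we look for a $\G$-invariant, $L$-equivariant map $\Sigma\to V$. The preimage of the trivial configuration will be a coupling of $\G$ with $\La$. To find this map, we send $V$ into a Hilbert space so that inner products equal $3^{-d}$, where $d$ is the Hamming distance or a weighted version of it. Property (T), or a non-amenable commutant, gives an invariant field of nonzero vectors. The key observation, Lemma \ref{peak}, is that the configurations which correlate best with a nonzero vector all agree off a finite subset of $J$. So we can round the field of vectors, obtaining either a configuration or a finite subset of $J$. A few lines exclude the second outcome in each class. This replaces the malleable deformation, the Fourier coefficient estimates, the intertwining and ultrapower arguments, and the conjugacy theorems for Cartan subalgebras and regular subfactors used in \cite{CPS12}.

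Several ideas are borrowed. The overall plan, to locate the rigid subgroups and then use malnormality, is that of \cite{Sa09,CPS12}. The use of invariant subsets of finite covolume, and the form of Theorem \ref{top}, come from \cite{Sa09}. For the Hamming distance, our kernel is the group-theoretic counterpart of the deformations in \cite{Io07,CPS12}, and Theorem \ref{locate} is the counterpart of their dichotomy for rigid subalgebras. The convex averaging and spectral gap arguments are modelled on Popa's \cite{Po06,Po08}. The size of the support is a standard tool for studying property (T) in wreath products \cite{CMV04,Ne05,CSV12}. The almost equivariance of normalized supports, used in Section \ref{sec:comm}, goes back to Ozawa; see \cite[Section 15.3]{BO08}. Our handling of normalizers resembles the use of parabolic supports in \cite{HH22,EH24}. What we add is the rounding lemma and the direct argument built around it. No result of these papers is assumed.

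\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:kernel} introduces the kernel and proves the rounding lemma. Section \ref{sec:fields} turns it into a fixed point theorem on a coupling. Sections \ref{sec:rigid} and \ref{sec:comm} apply this theorem to property (T) subgroups and to commuting subgroups. Section \ref{sec:OE} deduces Theorem \ref{main}.

\medskip
\noindent{\bf Notations.} Groups are countable, icc groups are infinite, and the index sets $I,J$ are countable and nonempty. We write $H^{(I)}=\bigoplus_IH$, and $\F(I)$ for the set of nonempty finite subsets of $I$. The stabilizer of a point $s$ in a group $L$ is $L_s$. Sets and maps are measurable, and null sets are ignored.

A \emph{coupling} of $G$ and $L$ is a nonzero standard $\sigma$-finite measure space $(\Sigma,m)$ with commuting measure preserving actions of $G$ and $L$, each having a fundamental domain of finite measure. Here a fundamental domain is a set whose translates partition the space. Two groups are ME if and only if they have a coupling \cite[Section 3]{Fu99}, \cite[Theorem 2.5]{Fu11}. If $\Omega\subset\Sigma$ is invariant under a subgroup $B\le L$, we identify $\Omega/B$ with a fundamental domain for $B$ in $\Omega$, and call its measure the \emph{$B$-covolume} of $\Omega$. If $\Omega$ is also invariant under $A\le G$, then $A$ acts on $\Omega/B$ preserving the measure. The same conventions apply with $G$ and $L$ exchanged.

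We use the following classical facts; see \cite{BHV08,BO08}.
\begin{itemize}
\item[(F1)] If $d$ is a conditionally negative definite kernel, then $3^{-td}$ is positive definite for all $t>0$ (Schoenberg).
\item[(F2)] On a property (T) group, positive definite functions that converge to $1$ pointwise do so uniformly.
\item[(F3)] A group with the Haagerup property has a proper conditionally negative definite function.
\item[(F4)] An amenable group has right F\o lner sets. For a non-amenable group $A$, there are a finite set $E\subset A$ and $C>0$ such that $\|f\|^2\le C\sum_{a\in E}\|af-f\|^2$ for all $f\in\ell^2(A)$.
\end{itemize}

\section{Positive definite kernels on wreath product groups}\label{sec:kernel}

Throughout the paper, $L=K\wr_J\La$, where $\La$ is infinite and acts on $J$ with finite stabilizers. In particular, $J$ is infinite. The group $L$ acts on $J$ through $\La$, and on $V=K^{(J)}$ by
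\[
(f\lambda\cdot v)_j=f_j\,v_{\lambda^{-1}j}\qquad(f\in K^{(J)},\ \lambda\in\La).
\]
The subgroup $K^{(J)}$ acts simply transitively on $V$, and the trivial configuration $o\in V$ has stabilizer $\La$. We put $\widehat V=V\sqcup\F(J)$. For $F\subset J$ finite, $K^F\subset V$ is the set of configurations supported in $F$.

\begin{lem}\label{stab}
\begin{enumerate}
\item Every point of $\widehat V\setminus\{o\}$ has a finite stabilizer in $\La$, hence an infinite $\La$-orbit. In particular $[L_F:K^{(J)}]<\infty$ for $F\in\F(J)$.
\item A finite subset of $V$ with at least two elements has a finite stabilizer in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer in $\La$ of $F\in\F(J)$ permutes $F$ with finite kernel, so it is finite. The stabilizer in $\La$ of $v\neq o$ preserves the support of $v$, so it is finite too. This proves (1). By transitivity, only finitely many elements of $L$ fix two given distinct points of $V$. Hence the stabilizer in (2) permutes a finite set with finite kernel.
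\end{proof}

A \emph{weight} is a conditionally negative definite function $\rho:K\to[0,\infty)$ with $\rho(e)=0$ and $\rho\ge1$ elsewhere. The \emph{Hamming weight} $1_{K\setminus\{e\}}$ is one, since its value at $k^{-1}k'$ is $\frac12\|\delta_k-\delta_{k'}\|_2^2$. If $K$ has the Haagerup property, adding to it the function from (F3) gives a proper weight.

Fix a weight $\rho$. The formula
\[
d(v,w)=\sum_{j\in J}\rho(v_j^{-1}w_j)
\]
defines an $L$-invariant conditionally negative definite kernel on $V$. By (F1), there is a Hilbert space $\HH$, densely spanned by unit vectors $(\eta_v)_{v\in V}$, such that
\[
\langle\eta_v,\eta_w\rangle=3^{-d(v,w)}.
\]
The group $L$ acts unitarily on $\HH$ by $l\eta_v=\eta_{lv}$. For $0\ne\xi\in\HH$, put
\[
M(\xi)=\sup_{v\in V}|\langle\xi,\eta_v\rangle|,\qquad
P(\xi)=\{v\in V: |\langle\xi,\eta_v\rangle|>M(\xi)/2\}.
\]
Then $0<M(\xi)\le\|\xi\|$, the set $P(\xi)$ is nonempty, and $P(l\xi)=lP(\xi)$ for $l\in L$.

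\begin{lem}\label{peak}
For every nonzero $\xi\in\HH$ there is a finite set $F\subset J$ with $P(\xi)\subset K^F$. If $\rho$ is proper, then $P(\xi)$ is finite.
\end{lem}

\begin{proof}
Write $M=M(\xi)$. Choose a finite set $F\subset J$ and a finite linear combination $\xi'$ of vectors $\eta_w$, $w\in K^F$, with $\|\xi-\xi'\|\le M/8$. Then
\begin{equation}\label{eq:peak}
|\langle\xi',\eta_v\rangle|\le\tfrac98M\ \text{ for all }v\in V,\qquad
|\langle\xi',\eta_v\rangle|>\tfrac38M\ \text{ for all }v\in P(\xi).
\end{equation}
Let $v\notin K^F$, and let $v'\in K^F$ agree with $v$ on $F$. Then $d(v',v)\ge1$, and $d(w,v)=d(w,v')+d(v',v)$ for all $w\in K^F$. Therefore
\[
|\langle\xi',\eta_v\rangle|=3^{-d(v',v)}\,|\langle\xi',\eta_{v'}\rangle|\le\tfrac38M,
\]
so $v\notin P(\xi)$. If $\rho$ is proper, then $\langle\xi',\eta_v\rangle\to0$ as $v$ leaves the finite subsets of $K^F$, and \eqref{eq:peak} shows that $P(\xi)$ is finite.
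\end{proof}

\section{Fixed point techniques}\label{sec:fields}

In Sections \ref{sec:fields}--\ref{sec:comm}, $(\Sigma,m)$ is a coupling of a group $G$ with $L$. We scale $m$ so that $(X,\mu)=\Sigma/L$ is a probability space.

A \emph{field} in a Borel $L$-space $S$ is an $L$-equivariant map $\phi:\Sigma\to S$. The group $G$ acts on fields by $(g\phi)(\omega)=\phi(g^{-1}\omega)$. Applying an $L$-equivariant operation pointwise to fields fixed by a subgroup $A\le G$ gives a field fixed by $A$. An $L$-invariant expression in fields, such as $d(\phi,\phi')$, is a function on $X$. If $L$ acts unitarily on a separable Hilbert space $\mathcal K$, then the fields $\xi$ in $\mathcal K$ with $\int_X\|\xi\|^2d\mu<\infty$ form a Hilbert space $\mathcal L(\mathcal K)$, on which $G$ acts unitarily.

The next lemma gathers the measure theory we need.

\begin{lem}\label{basic}
Let $A\le G$ and $B\le L$ be subgroups.
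\begin{enumerate}
\item If $A$ fixes a field $\phi$ in a countable $L$-set, then each level set $\phi^{-1}(s)$ is $A\times L_s$-invariant and has finite $L_s$-covolume.
\item Let $\Omega\subset\Sigma$ be $A\times B$-invariant with finite $B$-covolume. If $f$ is a $B$-invariant, $A$-equivariant map from $\Omega$ to a countable $A$-set, then $f(\omega)$ has a finite $A$-orbit for a.e.\ $\omega\in\Omega$.
\item If $A$ is infinite and fixes a field $\phi$ in a countable $L$-set, then $\phi(\omega)$ has an infinite stabilizer in $L$ for a.e.\ $\omega$.
\item If $A$ is infinite and fixes fields $\phi,\phi'$ in $\widehat V$, then $\phi=\phi'$ a.e.\ on the set where both take values in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Invariance is clear. Two points of $\phi^{-1}(s)$ in the same $L$-orbit are in the same $L_s$-orbit. So a fundamental domain for $L_s$ in $\phi^{-1}(s)$ meets each $L$-orbit at most once, and has measure at most $1$.

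(2) The map $f$ pushes the measure on $\Omega/B$ forward to a finite $A$-invariant measure. Such a measure vanishes on infinite orbits.

(3) If $L_s$ is finite, then $\phi^{-1}(s)$ has finite measure by (1). A fundamental domain for $G$ defines a $G$-equivariant map $f:\Sigma\to G$, and all orbits of $A$ on $G$ are infinite. By (2) with $B=\{e\}$, the set $\phi^{-1}(s)$ is null.

(4) Apply (3) to the field $(\phi,\phi')$ in $\widehat V\times\widehat V$, and use Lemma \ref{stab}(2).
\end{proof}

Choose a fundamental domain for $L$ in $\Sigma$, and let $\phi_0$ be the field in $V$ that equals $o$ on it.

\begin{defn}
A subgroup $A\le G$ is \emph{bounded} (for the weight $\rho$) if
\[
\lim_{R\to\infty}\ \sup_{a\in A}\ \mu\{d(\phi_0,a\phi_0)>R\}=0.
\]
\end{defn}

All the fixed fields in this paper come from the following theorem.

\begin{thm}\label{locate}
Let $A\le G$ be an infinite bounded subgroup.
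\begin{enumerate}
\item The normalizer $N$ of $A$ in $G$ fixes a field in $\widehat V$.
\item If $\rho$ is proper, then $A$ fixes a field in $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Define $\eta\in\mathcal L(\HH)$ by $\eta(\omega)=\eta_{\phi_0(\omega)}$. Let $\xi$ be the element of least norm in the closed convex hull of $A\eta$. It is unique, so $A$ fixes it. Suppose that $Y=\{\xi=0\}\subset X$ has positive measure. Choose $R$ with $\mu\{d(\phi_0,a\phi_0)>R\}\le\mu(Y)/2$ for all $a\in A$. Then
\[
\langle a\eta,1_Y\eta\rangle=\int_Y3^{-d(\phi_0,a\phi_0)}\,d\mu\ge3^{-R}\mu(Y)/2\qquad(a\in A).
\]
This bound passes to the closed convex hull, whereas $\langle\xi,1_Y\eta\rangle=0$. So $\xi\neq0$ a.e., and $Q(\omega)=P(\xi(\omega))$ is an $A$-fixed field of nonempty subsets of $V$.

If $\rho$ is proper, these subsets are finite by Lemma \ref{peak}. By Lemmas \ref{basic}(3) and \ref{stab}(2) they are singletons. This proves (2).

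For (1), given a nonempty set $T\subset V$, let $\var(T)$ be the set of $j\in J$ such that the coordinate $v\mapsto v_j$ is not constant on $T$. Enumerate $N=\{n_1,n_2,\dots\}$. Each field $Q_r=n_rQ$ is fixed by $A$, and $\var(Q_r(\omega))$ is finite by Lemma \ref{peak}. Thus
\[
F(\omega)=\bigcap_r\var(Q_r(\omega))
\]
is an $N$-fixed field of finite subsets of $J$. Where $F(\omega)\ne\emptyset$, put $\phi(\omega)=F(\omega)\in\F(J)$. Where $F(\omega)=\emptyset$, define a configuration $\phi(\omega)$ as follows. For each $j$, take the least $r$ with $j\notin\var(Q_r(\omega))$, and let $\phi(\omega)_j$ be the common $j$-th coordinate of the elements of $Q_r(\omega)$. This configuration agrees with any element of $Q_1(\omega)$ off the finite set $\var(Q_1(\omega))$, so it lies in $V$.

The construction is $L$-equivariant, so $\phi$ is an $A$-fixed field in $\widehat V$. For $n\in N$, the field $n\phi$ is also fixed by $A$. It equals $\phi$ where $F\neq\emptyset$, because $nF=F$. Elsewhere both fields take values in $V$, so they are equal by Lemma \ref{basic}(4).
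\end{proof}

\section{Rigid subgroups of $G$}\label{sec:rigid}

We now apply Theorem \ref{locate} to subgroups with property (T).

\begin{thm}\label{rigid}
Let $A\le G$ be an infinite subgroup with property (T). Then the normalizer of $A$ fixes a field in $\widehat V$. If $K$ has the Haagerup property, then $A$ fixes a field in $V$.
\end{thm}

\begin{proof}
By Theorem \ref{locate}, it is enough to show that $A$ is bounded for every weight. For $t>0$ put $u_t(a)=\int_X3^{-td(\phi_0,a\phi_0)}d\mu$. Since $u_t(a^{-1}b)=\int_X3^{-td(a\phi_0,b\phi_0)}d\mu$, the function $u_t$ is positive definite by (F1). As $t\to0$, it tends to $1$ pointwise, and so uniformly on $A$ by (F2). Finally,
\[
\mu\{d(\phi_0,a\phi_0)>1/t\}\le\tfrac32\,(1-u_t(a)).\qedhere
\]
\end{proof}

For the base of a wreath product, it is the other half of $\widehat V$ that occurs.

\begin{thm}\label{lamps}
Suppose that $G=H\wr_I\G$, where $H$ is infinite and has property (T), and that $K$ is nontrivial. Then $H^{(I)}$ fixes a field in $\F(J)$.
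\end{thm}

\begin{proof}
The group $H^{(I)}$ normalizes each of its summands, so it fixes a field $\phi$ in $\widehat V$ by Theorem \ref{rigid}. Being normal in $G$, it fixes $g\phi$ for every $g\in G$. By Lemma \ref{basic}(4), the $G$-invariant sets
\[
\Omega_v=\bigcup_{g\in G}(g\phi)^{-1}(v)\qquad(v\in V)
\]
are pairwise disjoint. They are permuted transitively by $L$, so they have the same $G$-covolume. Since $V$ is infinite and $\Sigma/G$ has finite measure, they are all null. Hence $\phi$ takes its values in $\F(J)$.
\end{proof}

\section{Commuting subgroups of $G$}\label{sec:comm}

In this section $K$ is amenable and $\rho$ is the Hamming weight. Boundedness will come from a spectral gap instead of property (T).

\begin{thm}\label{comm}
Let $A,A'\le G$ be commuting subgroups, with $A$ non-amenable and $A'$ infinite. Then $AA'$ fixes a field in $V$.
\end{thm}

The required gap is a standard consequence of amenability, which we prove directly.

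\begin{lem}\label{gap}
If $A\le G$ is non-amenable, there are a finite set $E\subset A$ and $C>0$ such that, for all $\xi\in\mathcal L(\ell^2(J))$,
\begin{equation}\label{eq:gap}
\|\xi\|^2\le C\sum_{a\in E}\|a\xi-\xi\|^2.
\end{equation}
\end{lem}

\begin{proof}
Take $E$ and $C$ from (F4). Since $A$ has a fundamental domain in $\Sigma$, the representation $L^2(\Sigma)$ is a multiple of $\ell^2(A)$. So \eqref{eq:gap} holds in $L^2(\Sigma)$.

Next let $B\le L$ be amenable, with right F\o lner sets $B_n$ and fundamental domain $Z\subset\Sigma$. View $f\in L^2(\Sigma/B)$ as a $B$-invariant function on $\Sigma$, and put $f_n=|B_n|^{-1/2}f\,1_{B_nZ}\in L^2(\Sigma)$. Given $g\in G$, define $b(z)\in B$ by $g^{-1}z\in b(z)Z$. By dominated convergence,
\[
\langle gf_n,f_n\rangle=\int_Zf(g^{-1}z)\overline{f(z)}\ \frac{|B_nb(z)\cap B_n|}{|B_n|}\,dm(z)\longrightarrow\langle gf,f\rangle .
\]
Hence \eqref{eq:gap} holds in $L^2(\Sigma/B)$.

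Finally, let $J_0\subset J$ be a set of orbit representatives. Sending $\xi$ to the functions $\omega\mapsto\xi(\omega)(j)$, $j\in J_0$, is a $G$-equivariant isometry from $\mathcal L(\ell^2(J))$ into $\bigoplus_{j\in J_0}L^2(\Sigma/L_j)$. Each $L_j=K^{(J)}\rtimes\La_j$ is amenable, so summing over $J_0$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
For $g\in G$ consider the field of finite sets
\[
D_g=\{j\in J:(\phi_0)_j\ne(g\phi_0)_j\},
\]
so that $|D_g|=d(\phi_0,g\phi_0)$. For $R>0$ put $\e_R(g)=\int_X\min(1,|D_g|/R)\,d\mu$. For each fixed $g$, this tends to $0$ as $R\to\infty$.

Let $a\in A$ and $b\in A'$. Off $D_a\cup bD_a$, the configuration $\phi_0$ agrees with $a\phi_0$, and $b\phi_0$ agrees with $ba\phi_0=ab\phi_0$. Hence
\begin{equation}\label{eq:sym}
D_b\,\triangle\,aD_b\subset D_a\cup bD_a.
\end{equation}
The map $p(x)=x/\max(\sqrt R,\|x\|)$ on $\ell^2(J)$ is $R^{-1/2}$ times the nearest point projection onto the ball of radius $\sqrt R$. So it is $R^{-1/2}$-Lipschitz, with values in the unit ball. The field $\xi_b=p(1_{D_b})\in\mathcal L(\ell^2(J))$ has $\|\xi_b\|^2=\e_R(b)$, and \eqref{eq:sym} gives
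\[
\|a\xi_b-\xi_b\|^2\le\int_X\min\Big(4,\frac{|D_a|+|bD_a|}{R}\Big)\,d\mu\le8\,\e_R(a).
\]
By Lemma \ref{gap}, for every $b\in A'$,
\[
\mu\{|D_b|>R\}\le\e_R(b)\le8C\sum_{a\in E}\e_R(a).
\]
The right side does not depend on $b$ and tends to $0$ as $R\to\infty$. Thus $A'$ is bounded.

Since $AA'$ normalizes $A'$, it fixes a field $\phi$ in $\widehat V$ by Theorem \ref{locate}. Put $\xi(\omega)=|F|^{-1/2}1_F$ if $\phi(\omega)=F\in\F(J)$, and $\xi(\omega)=0$ if $\phi(\omega)\in V$. This is an $A$-fixed vector of $\mathcal L(\ell^2(J))$, so it vanishes by Lemma \ref{gap}. Therefore $\phi$ takes its values in $V$.
\end{proof}

\section{OE-rigidity results}\label{sec:OE}

Now let $G=H\wr_I\G$ and $L=K\wr_J\La$, where $\G,\La$ are infinite and act on $I,J$ with finite stabilizers. Let $\Sigma$ be a coupling of $G$ and $L$. The preceding sections then apply also with $G$ and $L$ exchanged. We write $V'=H^{(I)}$ for the configuration space of $G$, and $o'$ for its trivial configuration.

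We will twice use the following consequence of Lemmas \ref{basic}(1) and \ref{stab}(1).
\begin{itemize}
\item[$(*)$] If $A\le G$ fixes a field $\phi$ in $\widehat V$ and $F\in\F(J)$, then $\phi^{-1}(F)$ is $A\times K^{(J)}$-invariant and has finite $K^{(J)}$-covolume.
\end{itemize}

\begin{thm}\label{top}
Assume one of the following:
\begin{enumerate}
\item $\G,\La$ have property (T) and $H,K$ have the Haagerup property;
\item $\G,\La,H,K$ are infinite groups with property (T);
\item $\G,\La$ are non-amenable products of infinite groups and $H,K$ are amenable.
\end{enumerate}
Then $\Sigma$ has a $\G\times\La$-invariant subset $\Omega$ which is a fundamental domain for both $H^{(I)}$ and $K^{(J)}$. In particular, $\Omega$ is a coupling of $\G$ and $\La$.
\end{thm}

\begin{proof}
We first show that $\G$ fixes a field $\phi$ in $V$. In case (1), this is Theorem \ref{rigid}. In case (3), write $\G=A\times A'$ with $A$ non-amenable and $A'$ infinite, and apply Theorem \ref{comm}.

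In case (2), Theorem \ref{rigid} gives a $\G$-fixed field $\phi$ in $\widehat V$. Theorem \ref{lamps}, with $G$ and $L$ exchanged, gives a $G$-equivariant, $K^{(J)}$-invariant map $\beta:\Sigma\to\F(I)$. Let $F\in\F(J)$. By $(*)$, Lemma \ref{basic}(2) applies to the restriction of $\beta$ to $\phi^{-1}(F)$, with $A=\G$ and $B=K^{(J)}$. As $\G$ has no finite orbit in $\F(I)$, the set $\phi^{-1}(F)$ is null. So $\phi$ takes its values in $V$ in this case too.

By symmetry, there is also a $G$-equivariant, $\La$-invariant map $\phi':\Sigma\to V'$. Put
\[
\Omega=\phi^{-1}(o),\qquad\Omega'=(\phi')^{-1}(o').
\]
By Lemma \ref{basic}(1), both sets are $\G\times\La$-invariant, $\Omega$ has finite $\La$-covolume, and $\Omega'$ has finite $\G$-covolume. Apply Lemma \ref{basic}(2) to $\phi'|_\Omega$, with $A=\G$ and $B=\La$. The only finite $\G$-orbit in $V'$ is $\{o'\}$, so $\Omega\subset\Omega'$. Symmetrically $\Omega'\subset\Omega$, and so $\Omega=\Omega'$.

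Since $K^{(J)}$ acts simply transitively on $V$, the set $\Omega$ is a fundamental domain for $K^{(J)}$. In particular it is not null. Likewise $\Omega'$ is a fundamental domain for $H^{(I)}$.
\end{proof}

\begin{thm}\label{base}
If $H$ and $K$ are infinite groups with property (T), then $\Sigma$ contains a coupling of $H^{(I)}$ and $K^{(J)}$.
\end{thm}

\begin{proof}
By Theorem \ref{lamps} and $(*)$, $\Sigma$ has a countable partition into $H^{(I)}\times K^{(J)}$-invariant sets of finite $K^{(J)}$-covolume. By symmetry, it has another into $H^{(I)}\times K^{(J)}$-invariant sets of finite $H^{(I)}$-covolume. Some piece of the first partition meets some piece of the second in a non-null set. This intersection is the required coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Two groups in ${\bf WR}(k)$ satisfy condition $(k)$ of Theorem \ref{top}, so $\G\cong_{ME}\La$. When $k=2$, Theorem \ref{base} also applies and gives $H^{(I)}\cong_{ME}K^{(J)}$.
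\end{proof}

The same argument keeps track of the actions, as in \cite{Sa09} and \cite[Section 5]{CPS12}.

\begin{cor}
Under the hypotheses of Theorem \ref{top}, let $G\car X$ and $L\car Y$ be stably orbit equivalent free probability measure preserving actions whose restrictions to $\G$ and $\La$ are ergodic. Then $\G\car X$ and $\La\car Y$ are stably orbit equivalent.
\end{cor}

\begin{proof}
By \cite[Section 3]{Fu99}, two free ergodic probability measure preserving actions are stably orbit equivalent exactly when they are isomorphic, up to scaling the measures, to the two quotient actions of a coupling. So we may take $X=\Sigma/L$ and $Y=\Sigma/G$. The coupling $\Omega$ of Theorem \ref{top} satisfies $\Omega/\La=\Sigma/L$ as $\G$-spaces and $\Omega/\G=\Sigma/G$ as $\La$-spaces.
\end{proof}

\end{document}
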